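# The size of the vacant set of two-dimensional random interlacements at and near criticality

Claude

*Autonomous unpublished manuscript*

**Abstract.** The critical vacant set $\mathcal V^1$ of two-dimensional random interlacements is known to be infinite. We determine how large it is: almost surely $\log|\mathcal V^1\cap B(e^t)|=2\max_{s\le t}W(s)+O(\log t)$ for a Brownian motion $W$. We also prove that $\mathbb P(|\mathcal V^1\cap B(r)|\le k)\sim c_k/\sqrt{2\pi\log r}$, and that $\mathbb P(|\mathcal V^\alpha|\le k)\sim c_k(\alpha-1)$ as $\alpha\downarrow1$, with the same constant $c_k\asymp\log(k+1)$. For every $\alpha>1$, the tail exponent of $|\mathcal V^\alpha|$ is $\alpha-1$.

## 1. Introduction

Let $a$ be the potential kernel of simple random walk on $\mathbb Z^2$. Give each edge $xy$ of $\mathbb Z^2\setminus\{0\}$ the conductance $a(x)a(y)/4$. The walk $\widehat S$ on this transient network is simple random walk conditioned to avoid the origin. The process RI($\alpha$) of [CPV] is the random interlacement process on this network at level $\pi\alpha$. Its vacant set $\mathcal V^\alpha$ contains $0$ and satisfies $\mathbb P(A\subset\mathcal V^\alpha)=e^{-\pi\alpha\operatorname{cap}(A)}$ for finite $A\ni0$.

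Write $B(r)=\{x\in\mathbb Z^2:|x|\le r\}$. Put $B_0=\{0\}$ and, for $n\ge1$, $B_n=B(e^n)$ and $A_n=B_n\setminus B_{n-1}$. We study
$$V_\alpha(r)=|\mathcal V^\alpha\cap B(r)|,\qquad V_\alpha(\infty)=|\mathcal V^\alpha|,\qquad D_n=|\mathcal V^\alpha\cap A_n|.$$
Throughout, $G$ is a standard normal variable.

### Previous results

Comets, Popov and Vachkovskaia [CPV] proved that $\mathcal V^\alpha$ is a.s. infinite for $\alpha<1$. For $\alpha>1$ they proved that it is a.s. finite and equals $\{0\}$ with positive probability. They also showed that $\mathbb EV_\alpha(r)\asymp r^{2-\alpha}$ for $\alpha<2$, and that $\mathbb E|\mathcal V^\alpha|<\infty$ exactly when $\alpha>2$.

The main theorem of Comets and Popov [CP] is that $|\mathcal V^1|=\infty$ a.s. Collin and Popov [CoP] corrected its proof. They established a zero-one law, and showed that a disc of radius $s/\log^2s$ at distance $s$ from the origin meets $\mathcal V^1$ with probability at least $1/4-o(1)$.

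To my knowledge these are the best previous results on the size of $\mathcal V^\alpha$ for $\alpha\ge1$. The recent limit laws for planar cover times [LS, Zho, DRZ] concern bounded domains and tori, and are not used here.

### New results

**Theorem 1 (Brownian approximation).** For each $\alpha>0$ one can construct on one probability space RI($\alpha$), a standard Brownian motion $W$, and a variable $\Xi\ge0$ with $\mathbb P(\Xi>\lambda)\le Ce^{-c\lambda}$, such that the following holds. Set
$$X(t)=2(1-\alpha)t+2\sqrt\alpha\,W(t),\qquad \Delta(t)=C\log(1+t)+\Xi .$$
Then almost surely
$$\Big|\log V_\alpha(e^t)-\max_{s\le t}X(s)\Big|\le\Delta(t)\qquad(t\ge1),\tag{1}$$
$$e^{X(t)-\Delta(t)}-1\le D_n\le e^{X(t)+\Delta(t)}\qquad(n\ge1,\ t\in[n-1,n]).\tag{2}$$
The constants are uniform for $\alpha$ in compact subsets of $(0,\infty)$.

**Corollary 2 (the critical vacant set).** Let $\alpha=1$.

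(a) $\log V_1(r)/\sqrt{\log r}$ converges in law to $2|G|$.

(b) Almost surely, $\displaystyle\limsup_{r\to\infty}\frac{\log V_1(r)}{\sqrt{\log r\,\log\log\log r}}=2\sqrt2$.

(c) Almost surely, $\displaystyle\liminf_{r\to\infty}\frac{(\log\log r)^\beta\log V_1(r)}{\sqrt{\log r}}$ is $0$ for $\beta\le1$ and $\infty$ for $\beta>1$.

(d) $N^{-1}\#\{n\le N:D_n>0\}$ converges in law to the arcsine distribution. For $b>1$,
$$\lim_{r\to\infty}\mathbb P\big(\mathcal V^1\cap(B(r^b)\setminus B(r))=\emptyset\big)=\tfrac1\pi\arcsin(b^{-1/2}).$$

Thus $V_1(r)$ is typically $\exp(\Theta(\sqrt{\log r}))$, although its mean has order $r$.

**Theorem 3 (probability of a small vacant set).**

(i) With absolute implied constants, for all $\alpha\in[1,2]$, $r\in[2,\infty]$ and integers $k\ge1$,
$$\mathbb P(V_\alpha(r)\le k)\asymp\min\Big\{1,\ \log(k+1)\Big(\alpha-1+\frac1{\sqrt{\log r}}\Big)\Big\}.$$

(ii) There are constants $c_k\asymp\log(k+1)$ such that, for fixed $k$, as $r\to\infty$ and $\alpha\to1$ in any manner with $\alpha\ge1$,
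$$\mathbb P(V_\alpha(r)\le k)\sim c_k\,\mathbb E\Big[\Big(\alpha-1+\frac G{\sqrt{\log r}}\Big)^+\Big].$$
In particular $\mathbb P(V_1(r)\le k)\sim c_k/\sqrt{2\pi\log r}$, and $\mathbb P(|\mathcal V^\alpha|\le k)\sim c_k(\alpha-1)$ as $\alpha\downarrow1$.

The theorem of [CP] is the case $\alpha=1$, $r=\infty$ of (i).

**Theorem 4 (the finite phase).**

(a) For each $\alpha>1$ there is $C$ such that, for all integers $k\ge3$,
$$k^{1-\alpha}(\log k)^{-C}\le\mathbb P(|\mathcal V^\alpha|>k)\le k^{1-\alpha}(\log k)^C .$$

(b) As $\alpha\downarrow1$, $(\alpha-1)\log|\mathcal V^\alpha|$ converges in law to a standard exponential variable, and $(\alpha-1)^2\log^+\max_{x\in\mathcal V^\alpha}|x|$ converges in law to $G^2$.

By (a), the $p$-th moment of $|\mathcal V^\alpha|$ has its threshold at $\alpha=1+p$. This interpolates between the known transitions at $\alpha=1$ and $\alpha=2$.

### Method and credit

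We compare RI($\alpha$) with the pinned Gaussian free field. The isomorphism is due to Sznitman [S] and, in the pinned setting, Rodriguez [R]. We use Lupu's signed version [L, LST], which Zhai [Zha] applied to cover times. Abe and Biskup [AB] used the isomorphism to relate avoided points to level sets. Lemma 7 uses a splitting idea of Chatterjee, Dembo and Ding [CDD].

Section 5 is inspired by Biskup and Louidor [BL]. They used a random walk indexed by scales to find the $(\log r)^{-1/2}$ asymptotics of the probability that the field $\psi$ below, at $\alpha=1$, is nonnegative on $B(r)$. The idea that fluctuations of excursion counts decide the critical case is from [CP].

### Conventions

Constants $c,C>0$ may change from line to line. Except in the proof of Theorem 4(a), they are uniform for $\alpha$ in compact sets. We set $\log0=-\infty$, $\log^+0=0$ and $x^-=\max(-x,0)$.

A sequence $(\xi_n)_{n\ge1}$ of $[-\infty,\infty)$-valued variables is **tame** if
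$$\mathbb P(\xi_n>\lambda)\le Cn^Ce^{-c\lambda}\qquad\text{for all }n\ge1,\ \lambda\in\mathbb R .$$
We may always take $C\ge1$, so only $\lambda\ge0$ matters and $c$ may be decreased. Sums and positive parts of tame sequences are tame. By a union bound, $\sup_n(\xi_n-C'\log n)$ has an exponential upper tail when $C'$ is large.

## 2. The coupling and the upper bound

Put $\mathfrak a=\frac\pi2a$, so that $\mathfrak a(x)=\log(1+|x|)+O(1)$. (See [LL] for the potential theory used here.) A *pinned field* is a centred Gaussian field on $\mathbb Z^2$ with covariance $\mathfrak a(x)+\mathfrak a(y)-\mathfrak a(x-y)$. This is $\frac\pi2$ times the Green function of simple random walk killed at $0$.

Give the trajectories of RI($\alpha$) independent mean-one exponential holding times. Let $\ell_x$ be $\pi$ times the total time they spend at $x$. Then $\mathcal V^\alpha=\{\ell=0\}$.

**Proposition 5.** There is a coupling of RI($\alpha$) with pinned fields $h$ and $h'$, where $h'$ is independent of $\ell$, such that $\psi=2\sqrt\alpha\,\mathfrak a-h$ satisfies
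$$\psi^2=\ell+h'^2,\qquad\{\psi\le0\}\subset\mathcal V^\alpha.\tag{3}$$

*Proof.* Let $u=\pi\alpha$. Exhaust the network by finite connected sets, and in each case collapse the complement to a vertex $x_*$. Local time means time spent divided by total conductance. Let $L$ be the local times of the rate-one walk from $x_*$, stopped when its local time at $x_*$ reaches $u$.

The signed Ray–Knight theorem [LST, §2.5] gives free fields $\eta,\eta'$ on this finite network, vanishing at $x_*$, with $\eta'$ independent of $L$ and
$$(\sqrt{2u}-\eta_x)^2=2L_x+\eta_x'^2,\qquad L_x(\sqrt{2u}-\eta_x)\ge0 .\tag{4}$$

Along the exhaustion, $L$ converges in law to the interlacement local times $\ell/(\pi a^2)$, by [S, Theorem 2.1]. The fields $\eta,\eta'$ converge in law to the free field of the infinite network, whose covariance is $(a(x)+a(y)-a(x-y))/(a(x)a(y))$. Take a subsequential limit in law of the triple. Independence and the closed conditions (4) persist.

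Set $h=\sqrt{\pi/2}\,a\eta$ and $h'=\sqrt{\pi/2}\,a\eta'$. Then $\psi^2=\ell+h'^2$ and $\ell\psi\ge0$, so $\ell_x>0$ forces $\psi_x>0$. Finally, sample the trajectories from their conditional law given $\ell$. ∎

### The Brownian motion

Let $\mu_n$ be harmonic measure from infinity on $B_n$. For $n\ge1$ it is supported on the inner boundary of $B_n$, which lies in $A_n$. Put
$$t_n=\sum_x\mu_n(x)\mathfrak a(x)=\tfrac\pi2\operatorname{cap}(B_n),\qquad S_n=\sum_x\mu_n(x)h_x .$$
Then $t_0=0$, $t_n=n+O(1)$ and $t_n\asymp n$. Also $\mathfrak a=n+O(1)$ on $A_n$.

Translation invariance of capacity says that $\sum_x\mu_n(x)\mathfrak a(x-y)=t_n$ for every $y\in B_n$. Hence, for $y\in B_n$ and $m\le n$,
$$\operatorname{Cov}(S_n,h_y)=\mathfrak a(y),\qquad\operatorname{Cov}(S_n,S_m)=t_m,\qquad\operatorname{Var}(h_y-S_n)=t_n .\tag{5}$$
In particular $(S_n-S_m)_{n\ge m}$ is independent of $h|_{B_m}$.

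Interpolating with independent Brownian bridges gives a Brownian motion $W$ with $W(t_n)=S_n$. Its increments after time $t_n$ are independent of
$$\mathcal F_n=\sigma(h|_{B_n},W|_{[0,t_n]}).$$
"Adapted" will refer to this filtration. Define $X$ as in Theorem 1, and write $X_n=X(t_n)$.

For $n\ge1$ let $\langle F\rangle_n=\sum_x\mu_n(x)F_x/(2\mathfrak a(x))$, and set
$$R_n=\langle h^2\rangle_n,\qquad R'_n=\langle h'^2\rangle_n,\qquad Y_n=X_n-R_n,\qquad Z_n=2t_n-\langle\ell\rangle_n .$$
Expanding the square gives $\langle\psi^2\rangle_n=2t_n-Y_n$. So (3) yields
$$Z_n=Y_n+R_n'=X_n-R_n+R_n'.\tag{6}$$
The sequences $Y$ and $R$ are adapted, whereas $Z$ is a function of $\ell$. Each $h_x^2/(2\mathfrak a(x))$ has the law of $G^2$, so Jensen's inequality gives
$$\mathbb Ee^{R_n/4}=\mathbb Ee^{R'_n/4}\le\sqrt2 .\tag{7}$$

### The upper bound

Let $\Gamma_n(b)=\#\{x\in A_n:\psi_x\le b\}$. By (3), $D_n\ge\Gamma_n(0)$. The next lemma gives a comparison in the other direction.

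**Lemma 6.** With $\delta_n=cn^{-1/2}$,
$$\mathbb P\big(\Gamma_n(1)\ge\delta_nD_n\mid\ell\big)\ge\delta_n.\tag{8}$$
There is an adapted tame sequence $\zeta$ such that, for every $\mathcal A\in\sigma(\ell)$ and $\lambda\in\mathbb R$,
$$\mathbb P(\mathcal A,\ \log D_n>Z_n+\lambda)\le\delta_n^{-1}\,\mathbb P(\mathcal A,\ \zeta_n>\lambda).\tag{9}$$
Consequently $\log D_n-X_n$ is tame.

*Proof.* Let $D'$ count the sites $x\in\mathcal V^\alpha\cap A_n$ with $|h'_x|\le1$. By (3), $D'\le\Gamma_n(1)$. By independence, $\mathbb E[D'\mid\ell]\ge2\delta_nD_n$ for a suitable $c$. Since $D'\le D_n$, this gives (8).

Let $\theta=2\sqrt\alpha$. For $x\in A_n$, (5) gives
$$\mathbb E\big[\mathbf 1_{\{\psi_x\le1\}}e^{-X_n}\big]\le e^\theta\,\mathbb Ee^{-\theta\psi_x-X_n}=e^{\theta-2t_n+4\alpha(t_n-\mathfrak a(x))}\le Ce^{-2n}.$$
Thus $\mathbb E[\Gamma_n(1)e^{-X_n}]\le C$. By Markov's inequality and (7), the adapted sequence
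$$\zeta_n=\log\Gamma_n(1)-Y_n-\log\delta_n$$
is tame.

On the event in (8) we have $\log D_n-Z_n\le\zeta_n$, because $Z_n\ge Y_n$. The event on the left of (9) belongs to $\sigma(\ell)$, so (8) implies (9).

Taking $\mathcal A$ to be the whole space shows that $\log D_n-Z_n$ is tame. Finally $Z_n-X_n\le R_n'$, which is tame. ∎

## 3. The lower bound

Let $Q=[-2M,2M]^2\cap\mathbb Z^2$, $Q'=[-M,M]^2\cap\mathbb Z^2$ and $s=\log M$. Let $g$ be the free field on $Q$ with zero values outside $Q$. We normalise its covariance to be $\frac\pi2$ times the Green function of the killed walk. Then $\operatorname{Var}g_x=s+O(1)$ on $Q'$.

We use the theorem of Bramson and Zeitouni [BZ]: in this normalisation, the maximum of the zero-boundary field on $Q'$, minus $2s-\frac34\log s$, is tight as $M\to\infty$.

**Lemma 7.** For all large $M$ and all $v\ge0$,
$$\mathbb P\Big(\log^+\#\{x\in Q':g_x\ge v\}\ge2s-\frac{v^2}{2s}-3\log s\Big)\ge cs^{-1/2}.$$

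*Proof.* Let $b=2s-\log s$. By the Markov property, $g$ is the sum of the zero-boundary field on $Q'$ and an independent centred Gaussian field. At the maximiser of the first, the second is nonnegative with probability at least $1/2$. So [BZ] gives $\mathbb P(\max_{Q'}g\ge b)\ge1/4$ for large $M$.

Note that $b^2/(2s)\ge2s-2\log s$. If $v>b$, the threshold in the lemma is negative and there is nothing to prove. Otherwise write $v=b\cos\vartheta$ and $w=b\sin\vartheta$ with $\vartheta\in[0,\pi/2]$. Take independent copies $\bar g,g^\perp$ of the field, and realise
$$g=\bar g\cos\vartheta+g^\perp\sin\vartheta,\qquad\tilde g=\bar g\sin\vartheta-g^\perp\cos\vartheta .$$
Then $g$ and $\tilde g$ are also independent copies.

With probability at least $c_0s^{-1/2}$, the maximiser $x$ of $\bar g$ on $Q'$ satisfies $\bar g_x\ge b$ and $g^\perp_x\in[0,1]$. At such a site, $g_x\ge v$ and $\tilde g_x\ge w-1$.

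On the other hand, a Chernoff bound with parameter $w/s\le2$ gives $\mathbb P(\tilde g_x\ge w-1)\le Ce^{-w^2/(2s)}$ for each fixed $x\in Q'$. Conditioning on $g$ and using a union bound, we get for every $J>0$
$$c_0s^{-1/2}\le\mathbb P\big(\#\{x\in Q':g_x\ge v\}\ge J\big)+CJe^{-w^2/(2s)} .$$
Choose $J$ so that the last term equals $\frac12c_0s^{-1/2}$. Since $w^2=b^2-v^2$, we have $\log J\ge2s-v^2/(2s)-3\log s$ for large $s$. ∎

Put $\gamma_n=2\sqrt\alpha-S_n/t_n$. Then
$$\big(2-\tfrac12\gamma_n^2\big)t_n=X_n-\frac{S_n^2}{2t_n}.\tag{10}$$

**Lemma 8.** For $n\ge1$ and $\lambda\ge\log n$,
$$\mathbb P\Big(\log^+\Gamma_n(0)<\big(2-\tfrac12\gamma_n^2\big)t_n-C\lambda\ \Big|\ S_n\Big)\le Ce^{-\lambda/4}.\tag{11}$$
Consequently the adapted sequence $\xi^0_n=(X_n-\log^+\Gamma_n(0))^+$ is tame.

*Proof.* We may assume that $\lambda$ exceeds a large constant. We may also assume $\lambda\le n/2$ and $|\gamma_n|\le2$, since otherwise the event is empty for large $C$.

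Take $M=\lfloor e^{n-\lambda}\rfloor$, so $s=n-\lambda+O(1)$. Place at least $ce^{2\lambda}$ disjoint, mutually non-adjacent translates $Q_i$ of $Q$ in $A_n\setminus\operatorname{supp}\mu_n$. Let $Q_i'$ be the corresponding translates of $Q'$.

The Markov property gives $h=H+\sum_ig^i$. Here the $g^i$ are independent zero-boundary fields on the $Q_i$, independent of $H$, and $H=h$ outside the boxes. In particular $S_n$ is a function of $H$.

For $x\in Q_i'$ put $K_x=H_x-\mathfrak a(x)S_n/t_n$, so that
$$\psi_x=\gamma_n\mathfrak a(x)-K_x-g^i_x .$$
By (5), the field $K$, the variable $S_n$ and the fields $g^i$ are all independent. Moreover
$$\operatorname{Var}K_x\le\operatorname{Var}(H_x-S_n)=t_n-\operatorname{Var}g_x^i=\lambda+O(1)\le2\lambda .$$
Hence $\mathbb P(K_x<-\lambda)\le e^{-\lambda/4}$.

Condition on $S_n$. Let $v=|\gamma_n|\max_{A_n}\mathfrak a+\lambda$ and $\Theta_i=\{x\in Q_i':g^i_x\ge v\}$. Since $v\le|\gamma_n|s+C\lambda$ and $\log s\le\lambda\le Cs$,
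$$2s-\frac{v^2}{2s}-3\log s\ge\big(2-\tfrac12\gamma_n^2\big)t_n-C\lambda .$$
By Lemma 7, some $i$ has $\log^+|\Theta_i|$ at least this large, except with probability at most $\exp(-ce^{2\lambda}n^{-1/2})\le Ce^{-\lambda}$.

Take the first such $i$. This choice is independent of $K$. By Markov's inequality, except with probability $2e^{-\lambda/4}$, at least half the sites of $\Theta_i$ have $K_x\ge-\lambda$. These sites have $\psi_x\le0$, which proves (11). Tameness follows from (10) and (11). ∎

## 4. Proofs of Theorem 1, Corollary 2 and Theorem 4

**Proof of Theorem 1.** By Lemmas 6 and 8, both $\log D_n-X_n$ and $X_n-\log(1+D_n)$ are tame. So is $\max_{t\in[n-1,n]}|X(t)-X_n|$, since $t_n=n+O(1)$. This gives (2).

For $n=\lfloor t\rfloor$ we have
$$\max_{j\le n}(1+D_j)\le V_\alpha(e^t)\le1+\sum_{j\le n+1}D_j .$$
The oscillation of $X$ on $[n,n+1]$ is tame, and $\max_{s\le t}X(s)\ge0$. Thus (1) follows from (2) after enlarging $C$ and $\Xi$. ∎

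**Proof of Corollary 2.** Here $X=2W$ and $\Delta(t)=O(\log t)$ a.s. Parts (a) and (b) follow from (1), the reflection principle and the law of the iterated logarithm.

Part (c) follows from (1) and Hirsch's test (see [Cs]). This states that, for positive nonincreasing $F$, $\liminf_{t\to\infty}\max_{s\le t}W(s)/(\sqrt tF(t))$ is a.s. $0$ or $\infty$ according as $\int^\infty F(t)\,dt/t$ diverges or converges.

For (d), let $t\in[n-1,n]$. By (2), $D_n>0$ if $X(t)>\Delta(t)$, and $D_n=0$ if $X(t)<-\Delta(t)$. By Brownian scaling, the fraction of $t\in[0,N]$ with $|X(t)|\le\Delta(t)$ tends to $0$ in probability. The first claim is therefore Lévy's arcsine law.

With $T=\log r$, the event in the second claim holds if $\max_{[T,bT]}X<-\Delta(bT)$, and fails if $\max_{[T+1,bT-1]}X>\Delta(bT)$. Its probability therefore tends to $\mathbb P(\max_{[1,b]}W<0)=\frac1\pi\arcsin(b^{-1/2})$. ∎

**Proof of Theorem 4(a).** Let $\theta=2/\sqrt\alpha$ and $\kappa=2-\theta^2/2>0$.

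*Lower bound.* The variable $\gamma_n$ is normal with mean $2\sqrt\alpha$ and variance $1/t_n$, and $(2\sqrt\alpha-\theta)^2/2=(\alpha-1)\kappa$. Hence
$$\mathbb P(0\le\gamma_n\le\theta)\ge cn^{-1/2}e^{-(\alpha-1)\kappa n}.$$
For large $n$, (11) with $\lambda=\log n$ shows that, given this event, $D_n\ge n^{-C}e^{\kappa n}$ with probability at least $1/2$. Take $n=\lceil(\log k+C'\log\log k)/\kappa\rceil$ with $C'$ large.

*Upper bound.* By (5), the field $\chi_x=h_x-\mathfrak a(x)S_n/t_n$ on $A_n$ is independent of $S_n$ and has covariance $n-\log(1+|x-y|)+O(1)$. For such a field,
$$\mathbb E\Big(\sum_{x\in A_n}e^{\theta\chi_x}\Big)^p\le Ce^{p(2+\theta^2/2)n}\qquad(0<p<4/\theta^2=\alpha).\tag{12}$$
For $p\le1$ this is Jensen's inequality. For $p>1$ it is Kahane's bound on positive moments of Gaussian multiplicative chaos [K; RV, §2]. To pass from the continuum statement to (12), extend $\chi$ constantly over unit squares and rescale space by $e^{-n}$. Then use Kahane's convexity inequality to compare it with a log-correlated field cut off at scale $e^{-n}$, plus an independent Gaussian constant of bounded variance.

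Since $\psi_x=\gamma_n\mathfrak a(x)-\chi_x$,
$$\Gamma_n(1)\le Ce^{-\theta\gamma_nt_n+C|\gamma_n|}\sum_{x\in A_n}e^{\theta\chi_x}.$$
The $p$-th moment of the prefactor is at most $C\exp\{(-2\sqrt\alpha\,p\theta+p^2\theta^2/2)n\}$. By (8), (12) and independence,
$$\mathbb ED_n^p\le\delta_n^{-1-p}\,\mathbb E\Gamma_n(1)^p\le Cn^C\exp\Big\{-\frac{2p}\alpha(\alpha-1-p)n\Big\}.$$
If $|\mathcal V^\alpha|>k$, then either $D_n\ge k/m$ for some $n\le m$, or $D_n\ge1$ for some $n>m$. Apply Markov's inequality with $p=\alpha-1$ in the first case and $p=(\alpha-1)/2$ in the second. The total probability is at most $Cm^Ck^{1-\alpha}+Ce^{-cm}$. Take $m=\lceil C'\log k\rceil$. ∎

**Proof of Theorem 4(b).** Let $\varepsilon=\alpha-1$. Define the standard Brownian motion $\widetilde W(s)=\varepsilon W(s/\varepsilon^2)$, and put
$$F_\eta(s)=2\widetilde W(s)-2s+\eta(1+s),\qquad\sigma_\eta=\sup\big(\{0\}\cup\{s:F_\eta(s)>0\}\big).$$
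Fix $\eta\in(0,1/2)$. By (2), with probability tending to one, for all $n$ and all $s\in[\varepsilon^2(n-1),\varepsilon^2n]$,
$$\varepsilon\log D_n\le F_\eta(s),\qquad\varepsilon\log(1+D_n)\ge F_{-\eta}(s).$$
On this event, using $\sum_ne^{-\eta\varepsilon n}\le(\eta\varepsilon)^{-1}$ to sum over annuli,
$$\sup F_{-\eta}\le\varepsilon\log|\mathcal V^\alpha|\le\sup F_{2\eta}+o(1),\qquad
\sigma_{-\eta}-\varepsilon^2\le\varepsilon^2\log^+\max_{x\in\mathcal V^\alpha}|x|\le\sigma_{2\eta}.$$
As $\eta\to0$, both suprema tend to $2\sup_s(\widetilde W(s)-s)$, which is standard exponential.

Let $\tau$ be the hitting time of $1$ by the Brownian motion $s\widetilde W(1/s)$. This process crosses $1$ immediately after $\tau$, so both $\sigma_{-\eta}$ and $\sigma_{2\eta}$ tend to $1/\tau$. The law of $1/\tau$ is that of $G^2$. ∎

## 5. Proof of Theorem 3

Theorem 1 is not enough here, because we must control its errors on the rare event that $X$ stays low. Let $\alpha\in[1,2]$ and put
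$$q(T)=\alpha-1+(1+T)^{-1/2},\qquad\phi_n=n^{1/10},\qquad f(t)=2\big((1+t)^{1/10}-1\big).$$
With $\varepsilon=(\alpha-1)/\sqrt\alpha$ we have $X(t)=2\sqrt\alpha\,(W(t)-\varepsilon t)$. The oscillations $O_n=\max_{[t_{n-1},t_n]}|X-X_n|$ are adapted and tame.

### 5.1 Barrier estimates

The first lemma is a version of a classical moving-boundary estimate. Compare [U], and [AK] for the change-of-measure argument.

**Lemma 9.** For $y\ge1$, $T\ge0$ and either sign,
$$\mathbb P(X\le y\pm f\text{ on }[0,T])\asymp\min(1,yq(T)).$$

*Proof.* Let $y'=y/(2\sqrt\alpha)$ and $p(F)=\mathbb P(W\le y'+F\text{ on }[0,T])$. By reflection, $p(0)\asymp\min(1,y/\sqrt{1+T})$.

Let $\mathbb E_*$ denote expectation given $W\le y'$ on $[0,T]$. Under this conditioning, $y'-W$ has drift $\partial_x\log u(T-t,x)$, where $u(s,x)=\mathbb P(|W(s)|\le x)$. This drift is at most $1/x$, because $u(s,\cdot)$ is concave and vanishes at $0$. Itô's formula gives $\mathbb E_*(y'-W(t))^2\le y'^2+3t$. Hence $\mathbb E_*W(t)\ge-\sqrt{3t}$.

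Suppose first that $T\le\varepsilon^{-2}$, and take the increasing concave function $F(t)=f(t)+\varepsilon t$. Integration by parts gives
$$\mathbb E_*\int_0^TF'\,dW=\mathbb E_*\Big[F'(T)W(T)-\int_0^TF''W\,dt\Big]\ge-\frac{\sqrt3}2\int_0^T\frac{F'(t)}{\sqrt t}\,dt\ge-C .$$
Also $\int_0^TF'^2\le C$. By the Cameron–Martin formula and Jensen's inequality,
$$p(-F)=p(0)\,\mathbb E_*\exp\Big(\int_0^TF'dW-\frac12\int_0^TF'^2\Big)\ge c\,p(0).$$
Log-concavity of Gaussian measure gives $p(F)p(-F)\le p(0)^2$, so $p(F)\le Cp(0)$. Both probabilities in the lemma lie between $p(-F)$ and $p(F)$, and $q(T)\asymp(1+T)^{-1/2}$ in this range.

Now let $T>\varepsilon^{-2}$, so that $q(T)\asymp q(\varepsilon^{-2})$. The upper bound follows by monotonicity in $T$. For the lower bound, intersect the barrier event on $[0,\varepsilon^{-2}]$ with
$$\{W(t)\le\varepsilon t-2\sqrt t\text{ for all }t\ge\varepsilon^{-2}\}.$$
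By scaling, this event has a positive probability that does not depend on $\varepsilon$. The two events are positively correlated by Slepian's inequality. ∎

**Lemma 10.** Let $\xi\ge0$ be adapted and tame. For $0\le m\le N$, $\mathcal A\in\mathcal F_m$ and $y\ge1$,
$$\mathbb P\big(\mathcal A,\ X_n\le y+\phi_n+\xi_n\text{ for }m<n\le N\big)\le C(m+1)^2\,\mathbb P(\mathcal A)^{1/4}\min(1,yq(N)).$$

*Proof.* The probability is at most $\mathbb P(\mathcal A)$, so it suffices to prove the bound with $yq(N)$ in place of the minimum.

Let $\xi'=\xi+O$. Decompose according to the last $j\in(m,N]$ with $\xi'_j>\phi_j$, taking $j=m$ if there is none. Put $\mathcal A_m=\mathcal A$, and $\mathcal A_j=\mathcal A\cap\{\xi_j'>\phi_j\}$ for $j>m$.

On the part of the event with index $j$, the event $\mathcal A_j\in\mathcal F_j$ occurs, and $X\le y+2\phi_n$ on $[t_{n-1},t_n]$ for $j<n\le N$. Hence
$$X(t_j+s)-X_j\le y+|X_j|+C(j+1)+f(s)\qquad(0\le s\le t_N-t_j).$$
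We have $q(t_N-t_j)\le Cq(N-j)\le C\sqrt{j+1}\,q(N)$ and $\|X_j\|_2\le C(j+1)$. Applying Lemma 9 given $\mathcal F_j$, and then Cauchy–Schwarz, bounds the total probability by
$$Cyq(N)\sum_{j\ge m}(j+1)^{3/2}\,\mathbb P(\mathcal A_j)^{1/2}.$$
For $j>m$, tameness gives $\mathbb P(\mathcal A_j)^{1/2}\le\mathbb P(\mathcal A)^{1/4}Cj^Ce^{-c\phi_j}$. Summing proves the lemma. ∎

The counts $D_n$ need not be adapted, so they require a separate argument.

**Lemma 11.** For $1\le n\le N$, $y\ge1$ and $\lambda\ge0$,
$$\mathbb P\big(\log D_n>X_n+\lambda,\ X_j\le y\text{ for }n<j\le N\big)\le Cn^Ce^{-c\lambda}\min(1,yq(N)).$$

*Proof.* For $z\ge1$ let $\mathcal A_z=\{Z_j\le z+\phi_j\text{ for }n<j\le N\}\in\sigma(\ell)$. On $\mathcal A_z$, (6) gives $X_j\le z+\phi_j+R_j$ for these $j$. By (9) and Lemma 10, for all $\lambda'\in\mathbb R$,
$$\mathbb P(\mathcal A_z,\ \log D_n>Z_n+\lambda')\le Cn^Ce^{-c\lambda'}\min(1,zq(N)),\tag{13}$$
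and we may take $c\le1/8$.

Let $\rho=\sup_j(R_j'-\phi_j)^+$, which has an exponential tail by (7). By (6), the event in the lemma implies the event in (13) with $z=y+\rho$ and $\lambda'=\lambda-R_n'$. These parameters are functions of $h'$, hence independent of $\ell$. Apply (13) conditionally on $h'$, and use $\mathbb E[(1+\rho)e^{R_n'/8}]\le C$. ∎

### 5.2 Proof of part (i)

Let $\mathcal E_N=\{V_\alpha(e^N)\le k\}$. By monotonicity in $r$, it suffices to treat $r=e^N$ with $N\ge1$ an integer.

*Upper bound.* On $\mathcal E_N$ we have $\Gamma_n(0)\le k$, and so $X_n\le\log k+\xi_n^0$, for all $n\le N$. Apply Lemma 10 with $m=0$ and $y=1+\log k$.

*Lower bound.* Let $y\ge1$. By Lemma 9, the event $\{X\le y-f\text{ on }[0,t_N]\}$ has probability at least $c\min(1,yq(N))$. Remove from it the events $\{\log D_n>X_n+\phi_n+\lambda_0\}$ for $n\le N$. By Lemma 11, this removes probability at most $Ce^{-c\lambda_0}\min(1,yq(N))$. Fix $\lambda_0$ large. Since $f(t_n)\ge2\phi_n-C$,
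$$\mathbb P\big(D_n\le Ce^{y-\phi_n}\text{ for all }n\le N\big)\ge c\min(1,yq(N)).\tag{14}$$
On this event $V_\alpha(e^N)\le C'e^y$. Taking $y=\frac12\log k$ proves the lower bound for all $k$ larger than an absolute constant.

For the remaining $k$ it suffices to treat $k=1$. With $y=1$, the event in (14) forces $D_n=0$ for $n_0<n\le N$, where $n_0$ is an absolute constant. The FKG inequality for interlacements [T, Theorem 3.1] then gives
$$\mathbb P(V_\alpha(e^N)=1)\ge c\,q(N)\prod_{x\in B_{n_0}\setminus\{0\}}\mathbb P(x\notin\mathcal V^\alpha)\ge c'q(N).\qquad∎$$

### 5.3 Proof of part (ii)

Put $\Psi=\mathbb E[(\alpha-1+G/\sqrt N)^+]$, so that $\Psi\asymp q(N)$. In this subsection, limits are taken as $N\to\infty$ and $\alpha\to1$ with $\alpha\ge1$. Define
$$\mathcal R_{m,N}=\{X\le-2\phi_n\text{ on }[t_{n-1},t_n]\text{ for all }m<n\le N\}.$$
We first show that a path which stays low is repelled from the barrier.

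**Lemma 12.** Let $\xi\ge0$ be adapted and tame. For $1\le m\le N$,
$$\mathbb P\big(\{X_n\le\xi_n\text{ for }1\le n\le N\}\setminus\mathcal R_{m,N}\big)\le Cm^{-1/10}q(N).$$

*Proof.* By Lemma 10, the part of the event on which $\xi_n+O_n>\phi_{n\vee m}$ for some $n\le N$ has probability at most
$$Cq(N)\sum_nn^Ce^{-c\phi_{n\vee m}}\le Cq(N)/m .$$
On the remaining part, suppose the condition defining $\mathcal R_{m,N}$ fails at $n$. Then
$$X_n\in[-3\phi_n,\phi_n],\qquad X\le\phi_n\text{ on }[0,t_n],\qquad X(t_n+s)-X_n\le C\phi_n+f(s)\text{ for }s\le t_N-t_n .$$
The first event has probability at most $C\phi_nn^{-1/2}$. Given $X_n=x$ in that interval, the second has probability
$$1-\exp\{-\phi_n(\phi_n-x)/(2\alpha t_n)\}\le C\phi_n^2/n,$$
by the Brownian bridge formula. The third is independent of both, and has probability at most $C\phi_nq(N-n)$ by Lemma 9. Finally, splitting the sum at $N/2$ gives
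$$\sum_{m<n\le N}n^{-11/10}q(N-n)\le Cm^{-1/10}q(N).\qquad∎$$

**Lemma 13.** Fix $m_0\ge1$ and a deterministic sequence $0\le b_n=O(\log n)$, $n>m_0$. Let $\mathcal H_N=\{Y_n\le b_n\text{ for }m_0<n\le N\}$. Then $\mathbb P(\mathcal H_N)/\Psi$ has a finite limit.

*Proof.* For $m_0<m<N$,
$$\mathcal H_N\cap\mathcal R_{m,N}\subset\mathcal H_m\cap\{X\le0\text{ on }[t_m,t_N]\}\subset\mathcal H_N .$$
Apply Lemma 12 with $\xi_n=|X_n|$ for $n\le m_0$ and $\xi_n=R_n+b_n$ for $n>m_0$. The probability of the middle event differs from $\mathbb P(\mathcal H_N)$ by at most $Cm^{-1/10}\Psi$, with $C$ independent of $m$, $N$ and $\alpha$. It therefore suffices to prove convergence for the middle event with $m$ fixed.

Let $\Phi$ be the normal distribution function. For $x\ge0$ and $T=t_N-t_m$, the Brownian first-passage formula and Taylor's theorem give
$$\begin{aligned}\mathbb P\Big(\max_{t\le T}(W(t)-\varepsilon t)\le x\Big)&=\Phi\Big(\frac{\varepsilon T+x}{\sqrt T}\Big)-e^{-2\varepsilon x}\Phi\Big(\frac{\varepsilon T-x}{\sqrt T}\Big)\\&=2x\,\mathbb E\big[(\varepsilon+G/\sqrt T)^+\big]+O\big(x^2(\varepsilon+T^{-1/2})^2\big).\end{aligned}$$
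The expectation in the last line is $(1+o(1))\Psi$. Condition on $\mathcal F_m$ and take $x=X_m^-/(2\sqrt\alpha)$. The probability of the middle event, divided by $\Psi$, is then $\mathbb E[\mathbf 1_{\mathcal H_m}X_m^-]+o(1)$.

This expectation is continuous at $\alpha=1$, by dominated convergence. Indeed, the law of $h$ does not depend on $\alpha$, and $X_m$ and the $Y_n$ are continuous in $\alpha$ for fixed $h$. Each $Y_n$ is a nonconstant polynomial of a Gaussian vector, so it has no atoms. ∎

We now fix $k$ and allow constants to depend on it. Let $\mathcal Y_{m,N}=\{Y_n\le0\text{ for }m<n\le N\}$.

**Step 1: replacing distant vacant sites by a barrier.** We claim that
$$\big|\mathbb P(\mathcal E_N)-\mathbb P(\mathcal E_m\cap\mathcal Y_{m,N})\big|\le Cm^{-1/10}q(N).\tag{15}$$
Both events imply $X_n\le\log k+\xi_n^0+R_n$ for all $n\le N$. By Lemma 12, we may restrict both to $\mathcal R_{m,N}$, on which $\mathcal Y_{m,N}$ holds.

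On $\mathcal R_{m,N}$ the two events can differ only if $D_n\ge1$ for some $n\in(m,N]$. In that case $\log D_n>X_n+\phi_n$. By Lemma 11, this has probability at most $Cq(N)\sum_{n>m}n^Ce^{-c\phi_n}$, which proves (15).

It remains to show that $\mathbb P(\mathcal E_m\cap\mathcal Y_{m,N})/\Psi$ converges for each fixed $m\ge1$.

**Step 2: expanding the local event.** By (6), $Y_n=2t_n-\langle\ell\rangle_n-R_n'$. So we may compute this probability from the Poisson process of trajectories and an independent field $h'$.

Let $\omega_m$ be the set of trajectories, with their holding times, that meet $B_m$. It is a Poisson process of total intensity $\pi\alpha\operatorname{cap}(B_m)=2\alpha t_m$. Its normalised intensity $\bar\nu_m$ does not depend on $\alpha$.

Write $\mathbf 1_{\mathcal E_m}=I(\omega_m)$. By Möbius inversion,
$$I(\omega_m)=\sum_{\sigma\subset\omega_m}\hat I(\sigma),\qquad\hat I(\sigma)=\sum_{\sigma'\subset\sigma}(-1)^{|\sigma\setminus\sigma'|}I(\sigma'),\qquad|\hat I(\sigma)|\le2^{|\sigma|}.$$
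Let $\ell(w)$ be the contribution of a trajectory $w$ to $\ell$. Adding trajectories $\mathbf w=(w_1,\dots,w_j)$ decreases $Y_n$ by
$$b_n(\mathbf w)=\sum_{i\le j}\langle\ell(w_i)\rangle_n .$$
The multivariate Mecke formula [LP, Chapter 4] therefore gives the absolutely convergent expansion
$$\mathbb P(\mathcal E_m\cap\mathcal Y_{m,N})=\sum_{j\ge0}\frac{(2\alpha t_m)^j}{j!}\int\hat I(\mathbf w)\,\mathbb P\big(Y_n\le b_n(\mathbf w)\text{ for }m<n\le N\big)\,\bar\nu_m^{\otimes j}(d\mathbf w).\tag{16}$$

**Step 3: passing to the limit in (16).** For the walk $\widehat S$ started at $z\in B_n\setminus\{0\}$, the mean contribution to $\ell_x$ is $2\operatorname{Cov}(h_z,h_x)\mathfrak a(x)/\mathfrak a(z)$. By (5), the additive functional $\langle\ell(\widehat S)\rangle_n$ thus has mean $1$ from every such $z$. By Kac's moment formula its $i$-th moment is at most $i!$, so
$$\mathbb E_z\exp\big(\tfrac12\langle\ell(\widehat S)\rangle_n\big)\le2 .$$
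Under $\bar\nu_n$, a trajectory evolves as $\widehat S$ from its first entrance to $B_n$. Also $\bar\nu_m\le(t_n/t_m)\bar\nu_n$ for $n\ge m$. Hence, for $j\ge1$,
$$\bar\nu_m^{\otimes j}(b_n>\lambda)\le Cjn\,e^{-\lambda/(2j)}.$$
By Borel–Cantelli, $b_n(\mathbf w)=O(\log n)$ for almost every $\mathbf w$. So by Lemma 13, the probability inside (16), divided by $\Psi$, converges for almost every $\mathbf w$.

By Lemma 10, that ratio is at most $C(m+1)^2y(\mathbf w)$, where $y(\mathbf w)=1+\sup_{n>m}(b_n(\mathbf w)-\phi_n)^+$. For $j\ge1$,
$$\int y\,d\bar\nu_m^{\otimes j}\le1+Cj^2\sum_nn\,e^{-\phi_n/(2j)}\le Cj^{22}.$$
Since $\sum_j(8t_m)^jj^{22}/j!<\infty$, dominated convergence shows that (16) divided by $\Psi$ has a finite limit.

Letting $m\to\infty$ in (15), we conclude that $\mathbb P(\mathcal E_N)/\Psi$ converges to a constant $c_k$. Part (i) gives $c_k\asymp\log(k+1)$.

Replacing $N$ by any number in $[N,N+1]$ changes $\Psi$ by a factor $1+o(1)$, so monotonicity extends the result to all radii. The two special cases follow by setting $\alpha=1$, and by letting $r\to\infty$ before $\alpha\downarrow1$. ∎
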